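\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\W}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\rme}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title[Nonlocal Green's identity on rough domains]{Green's identity and local limits for nonlocal problems with heterogeneous localization on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlocal equations, Green's identity, heterogeneous localization, vanishing horizon, convergence rates}
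\subjclass[2020]{45K05, 35J20, 46E35}

\begin{document}

\begin{abstract}
We study nonlocal diffusion operators whose horizon $\eta$ depends on position and vanishes at the boundary. On Lipschitz domains, and on a larger class of sets of finite perimeter, we show that the nonlocal Green's identity has the classical boundary term if and only if $\int_{\{\dist<\eps\}}\eta^2=o(\eps^3)$. The horizon need only be measurable. For $\eta=\min\{\delta,\dist^2\}$ the identity holds, with absolutely convergent integrals, on every bounded open set.

We then treat the vanishing horizon limit of the Dirichlet problem on an arbitrary bounded open set. Solutions with mollified $H^{-1}$ data converge strongly in $H^1$. For $L^2$ data the $L^2$ error is quadratic in the Lipschitz constant of $\eta$, and this order is optimal. No regularity of the local solution is assumed. For the horizon originally proposed by Scott and Du, the exact rates are $\delta^{7/4}$ in $L^2$ and $\delta^{5/4}$ in $H^1$.
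\end{abstract}

\maketitle

\section{Introduction}

Models of nonlocal diffusion and peridynamics \cite{DGLZ,Sil} lead to equations $\cL u=f$ on a bounded open set $\Omega\subset\R^d$, where
\begin{equation}\label{eq:L}
\cL u(x)=\int_\Omega\big(\gamma(x,y)+\gamma(y,x)\big)\big(u(x)-u(y)\big)\dd y,\qquad
\gamma(x,y)=\frac1{\eta(x)^{d+2}}\,\rho\Big(\frac{y-x}{\eta(x)}\Big).
\end{equation}
The kernel $\rho$ is supported in the unit ball, so the \emph{horizon} $\eta(x)$ is the range of interaction at $x$. With a constant horizon, data are usually prescribed on a collar of positive volume. \emph{Heterogeneous localization} instead lets $\eta$ vanish on $\p\Omega$. Functions of finite energy then have traces \cite{TD}, and classical boundary conditions can be imposed \cite{TTD}. The price is that $\cL$ no longer annihilates linear functions, an effect known as a ghost force \cite{SLS,TTD}.

The central result of Scott and Du in \cite{SD0} is the Green's identity
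\begin{equation}\label{eq:Green}
\cB(u,v)=\int_\Omega v\,\cL u\dd x+\int_{\p\Omega}v\,\p_\nu u\dd\sigma
\end{equation}
for the bilinear form $\cB$ of $\cL$. They proved it for $C^2$ domains, $C^1$ kernels, $u,v\in C^2(\overline\Omega)$, and a $C^2$ horizon that equals $\dist(\cdot,\p\Omega)^2$ near the boundary and a constant $\delta$ in the interior. They also showed that solutions with mollified $H^{-1}$ data converge weakly in $H^1$ as $\delta\to0$. They observed that a linearly vanishing horizon changes the boundary term, and they raised the question of less regular domains.

The same authors developed the theory on Lipschitz domains in \cite{SD1,SD2}. The horizons there are $\delta q(\tilde\lambda)$, with $\tilde\lambda$ a generalized distance. The Green's identity \cite[Theorem 1.1]{SD2} covers operators of $p$-Laplace type with $p\ge2$, for $u\in C^2(\overline\Omega)$. It assumes that $q$ vanishes to an integer order and that $\tilde\lambda$ satisfies an additional condition at the boundary. The volume term is a limit of truncated integrals, and is shown to be an ordinary integral when $\eta\in W^{2,\infty}(\Omega)$ and $\rho$ is integrable. The weak $H^1$ convergence is extended to that setting as well.

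Rates of convergence are more recent. Chang, Liang and Qiao \cite{CLQ} obtained the rate $\delta^2$ in one dimension for local solutions in $H^4$. Han, Scott and Tian \cite{HST} treated horizons comparable to $\delta\dist(\cdot,\p\Omega)$ in all dimensions, under regularity assumptions on the boundary and the horizon. They proved the rate $\delta^2$ in $L^2$ for local solutions in $H^2$, and in the energy norm for local solutions in $H^3$, with numerical evidence of sharpness. These regularity assumptions on the solution can fail already on polygons.

We address two questions left by these works. Exactly which horizons give the classical boundary term? And does the regularity of $\p\Omega$ matter for the local limit?

\subsection{Main results}

Throughout, $\Omega\subset\R^d$ is a nonempty bounded open set, and
\[
\lambda(x)=\dist(x,\R^d\setminus\Omega),\qquad \Omega_r=\{x\in\Omega:\lambda(x)<r\}.
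\]
We always assume that $\rho$ and $\eta$ are Borel functions on $\R^d$ such that
\begin{gather}
\rho\ge0\text{ is radial},\qquad \rho=0\text{ outside }B(0,1),\qquad \int|z|^2\rho(z)\dd z=d,\tag{$\mathrm A_\rho$}\label{Arho}\\
0<\eta\le\kappa\lambda\text{ in }\Omega\text{ for a constant }\kappa<1,\qquad\eta=0\text{ outside }\Omega.\tag{$\mathrm A_\eta$}\label{Aeta}
\end{gather}
In particular $\int\rho\,z\otimes z\dd z$ is the identity matrix. The bilinear form is
\[
\cB(u,v)=\int_\Omega\int\rho(z)\,D_zu\,D_zv\dd z\dd x,\qquad D_zu(x)=\frac{u(x+\eta(x)z)-u(x)}{\eta(x)},
\]
and its local counterpart is $\cB_0(u,v)=\int_\Omega\nabla u\cdot\nabla v\dd x$. We define $\cL u$ as the distribution $\langle\cL u,\varphi\rangle=\cB(u,\varphi)$ on $\Omega$. By Fubini's theorem it is given by \eqref{eq:L} when, for instance, $\rho$ is bounded and $\eta$ is continuous.

For Lipschitz $u$, this pairing extends to Lipschitz functions $\varphi$ that vanish on $\p\Omega$. Indeed, such a $\varphi$ is a uniform limit in $\Omega$ of test functions with bounded Lipschitz constants, and dominated convergence applies. Since $\cL u$ need not be integrable, we use the Abel-summed integral
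\[
\int_\Omega^*v\,\cL u:=\lim_{\eps\to0}\big\langle\cL u,(1-\rme^{-\lambda/\eps})v\big\rangle .
\]
It is the Lebesgue integral whenever $\cL u\in L^1(\Omega)$.

Our first result concerns sets for which
\begin{equation}
\Omega\text{ has finite perimeter and }\lim_{r\to0}|\Omega_r|/r=\operatorname{Per}(\Omega).\tag{$\mathrm A_\Omega$}\label{AOm}
\end{equation}
Every Lipschitz domain qualifies, because the outer Minkowski content of a compact set with Lipschitz boundary equals its perimeter \cite{ACV}; apply this to the complement of $\Omega$ in a large closed ball. We write $\sigma$ for the perimeter measure and $\nu$ for the outward normal, and we set
\[
\Lambda_\rho(\theta)=\frac1\theta\int\rho(z)\,z_d\artanh(\theta z_d)\dd z\quad(0<\theta<1),\qquad\Lambda_\rho(0)=1 .
\]

\begin{theorem}\label{thm:Green}
Assume \eqref{AOm}. The following are equivalent.
\begin{enumerate}
\item[i)] For all $u\in C^1(\overline\Omega)$ and all Lipschitz $v$, the integral $\int^*_\Omega v\,\cL u$ exists and
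\begin{equation}\label{eq:GreenA}
\cB(u,v)=\int^*_\Omega v\,\cL u+\int v\,\p_\nu u\dd\sigma .
\end{equation}
\item[ii)] The same holds for all linear $u$ and all $v\in C^\infty(\overline\Omega)$.
\item[iii)] The horizon satisfies
\begin{equation}\label{eq:crit}
\lim_{r\to0}\frac1{r^3}\int_{\Omega_r}\eta^2\dd x=0 .
\end{equation}
\end{enumerate}
More generally, suppose that $\int^*_\Omega v\,\cL u$ exists for linear $u$ and smooth $v$; this is the case if $\eta/\lambda$ has a limit at $\sigma$-a.e.\ boundary point. Then it exists for all $u,v$ as in i), and \eqref{eq:GreenA} holds with $\Lambda\dd\sigma$ in place of $\mathrm d\sigma$. The function $\Lambda$ is independent of $u,v$, and
\begin{equation}\label{eq:sandwich}
\Lambda_\rho\Big(\liminf_{\Omega\ni x\to\xi}\frac{\eta(x)}{\lambda(x)}\Big)\le\Lambda(\xi)\le\Lambda_\rho\Big(\limsup_{\Omega\ni x\to\xi}\frac{\eta(x)}{\lambda(x)}\Big)\qquad\text{for $\sigma$-a.e.\ }\xi .
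\end{equation}
\end{theorem}

Condition \eqref{eq:crit} says that $\eta/\lambda$ tends to zero on average near the boundary. No rate of decay and no continuity of $\eta$ is needed. The constant $\Lambda_\rho$ was found in \cite{SD0,SD2} for linearly vanishing horizons. Theorem \ref{thm:nonlinear} shows that the same criterion governs nonlinear operators, including those of $p$-Laplace type for every $p>1$.

For sufficiency, no assumption on $\Omega$ is needed at all.

\begin{theorem}\label{thm:open}
Let $\Omega$ be any bounded open set, let $u\in C^2(\overline\Omega)$, and let $v$ be Lipschitz.
\begin{enumerate}
\item[i)] If $\liminf_{r\to0}r^{-3}\int_{\Omega_r}\eta^2=0$ and $\cL u\in L^1(\Omega)$, then
\begin{equation}\label{eq:GreenOpen}
\cB(u,v)-\int_\Omega v\,\cL u\dd x=\int_\Omega(\nabla u\cdot\nabla v+v\,\Delta u)\dd x .
\end{equation}
\item[ii)] If $\eta$ is Lipschitz on $\R^d$ with constant $\kappa<1$ and $\nabla\eta\in BV(\Omega)$, then $\cL u\in L^1(\Omega)$.
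\item[iii)] For $\eta=\min\{\delta,\lambda^2\}$ with $0<\delta<1/4$, the hypotheses of i) and ii) hold.
\end{enumerate}
\end{theorem}

If $\Omega$ has finite perimeter, the right-hand side of \eqref{eq:GreenOpen} equals $\int v\,\p_\nu u\dd\sigma$. So for the horizon in iii), the identity \eqref{eq:Green} holds on every bounded open set of finite perimeter. It was suggested in \cite[Section 8]{SD0} that horizons built from $\lambda^2$ give a non-integrable $\cL u$ on $C^{1,\beta}$ domains. Theorem \ref{thm:open} shows that this obstruction does not occur.

We turn to the local limit, again on an arbitrary bounded open set. Here we assume in addition that
\begin{equation}
\eta\text{ is Lipschitz on }\R^d\text{ with constant }\kappa\le\tfrac13,\qquad\rho\ge\rho_0>0\text{ on some ball }B(0,r_0).\tag{$\mathrm A_L$}\label{AL}
\end{equation}
Let $[w]=\cB(w,w)^{1/2}$, let $\W=\{w\in L^2(\Omega):[w]<\infty\}$, and let $\W_0$ be the closure of $C_c^\infty(\Omega)$ in the Hilbert space $\W$. Fix $\psi\in C_c^\infty(B(0,r_0))$ with $\psi\ge0$ and $\int\psi=1$, and define the boundary-localized convolution
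\[
Kw(x)=\int\psi(z)\,w(x+\eta(x)z)\dd z .
\]
Any $u\in H^1(\Omega)$ solves the classical Dirichlet problem with Poisson data $f=-\Delta u\in H^{-1}(\Omega)$ and its own boundary values. The nonlocal problem with the same boundary values and mollified data is
\begin{equation}\label{eq:Pmoll}
\tilde u_\eta\in u+\W_0,\qquad\cB(\tilde u_\eta,w)=\langle f,Kw\rangle\quad\forall w\in\W_0 .
\end{equation}
If $f\in L^2(\Omega)$, no mollification is needed and we consider
\begin{equation}\label{eq:P}
u_\eta\in u+\W_0,\qquad\cB(u_\eta,w)=\int_\Omega fw\dd x\quad\forall w\in\W_0 .
\end{equation}
Both problems are uniquely solvable (Section \ref{sec:conv}). We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\ell\le\operatorname{diam}\Omega$ for the best constant in $\|w\|\le\ell\|\nabla w\|$ on $H^1_0(\Omega)$. In the next two theorems $C$ depends only on $d$, $\rho$ and $\psi$, and not on $\Omega$ or $\eta$.

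\begin{theorem}\label{thm:strong}
Assume \eqref{AL} and $\rho\in C^1(\R^d)$, and let $u\in H^1(\Omega)$. Then $\tilde u_\eta\in u+H^1_0(\Omega)$ and $\|\nabla\tilde u_\eta\|\le C\|\nabla u\|$. If horizons $\eta_k$ satisfy \eqref{AL} and $\|\nabla\eta_k\|\to0$, then $\tilde u_{\eta_k}\to u$ strongly in $H^1(\Omega)$.
\end{theorem}

This covers the horizons of \cite{SD0,SD2} as $\delta\to0$. It also covers $\min\{\delta,\lambda/3\}$, whose Lipschitz constant does not tend to zero.

\begin{theorem}\label{thm:rate}
Assume \eqref{AL}, and let $u\in H^1(\Omega)$ with $f=-\Delta u\in L^2(\Omega)$.
\begin{enumerate}
\item[i)] We have $\|u_\eta-u\|\le C\kappa^2\ell\,(\|\nabla u\|+\|\lambda f\|)$. In particular, for $u\in H^1_0(\Omega)$,
\[
\|u_\eta-u\|\le C\kappa^2\ell^2\|f\| .
\]
\item[ii)] If $\eta\in W^{2,\infty}_{loc}(\Omega)$ with $\lambda|\nabla^2\eta|\le A\kappa$, and $\lambda^2\nabla f\in L^2(\Omega)$, then
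\[
[u_\eta-u]\le C(1+A)\kappa^2\big(\|\nabla u\|+\|\lambda f\|+\|\lambda^2\nabla f\|\big).
\]
If $\rho\in C^1(\R^d)$, the same bound holds for $\|\nabla(u_\eta-u)\|$.
\item[iii)] Let $q$ be any Lipschitz function on $\R^d$ that is positive in $\Omega$ and zero elsewhere. There is $u\in C_c^\infty(\Omega)$ with $\liminf_{\delta\to0}\delta^{-2}\|u_{\delta q}-u\|>0$.
\end{enumerate}
\end{theorem}

For $\eta=\delta q$ we have $\kappa=O(\delta)$. Part ii) applies when $q$ is Stein's regularized distance \cite[Chapter VI]{Stein}, which exists for every open set. So corners, cracks and fractal boundaries do not reduce the rate $\delta^2$. By iii) and the Poincar\'e inequality, this rate is optimal in all three norms.

The horizons of \cite{SD0} are not of the form $\delta q$. They are functions $\eta_\delta\in C^2(\overline\Omega)$ such that, for fixed $\kappa_0\in(0,1)$ and $\kappa_1>0$,
\begin{equation}\label{eq:SD}
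\begin{gathered}
\eta_\delta=\lambda^2\text{ where }\lambda^2<\kappa_0\delta,\qquad\eta_\delta=\delta\text{ where }\kappa_0\lambda^2>\delta,\\
0<\eta_\delta\le\kappa_1\min\{\delta,\lambda^2\},\qquad|\nabla\eta_\delta|\le\kappa_1\sqrt\delta,\qquad|\nabla^2\eta_\delta|\le\kappa_1\quad\text{in }\Omega .
\end{gathered}
\end{equation}
Their transition layer produces fractional rates.

\begin{theorem}\label{thm:SD}
Let $\Omega$ be a $C^2$ domain, let $\rho\in C^1(\R^d)$ with $\rho(0)>0$, and assume \eqref{eq:SD}. For small $\delta$, with $C$ independent of $\delta$ and $u$,
\[
\|u_{\eta_\delta}-u\|\le C\delta^{7/4}\|u\|_{H^2(\Omega)},\qquad\|\nabla(u_{\eta_\delta}-u)\|\le C\delta^{5/4}\|u\|_{H^3(\Omega)} .
\]
For $u(x)=x_1$ the two errors are bounded below by $c\delta^{7/4}$ and $c\delta^{5/4}$, with $c>0$.
\end{theorem}

Several of our tools are borrowed. The maps $x\mapsto x+\eta(x)z$, the convolution $K$ (which goes back to Burenkov \cite{Bur}), and the idea of solving the equation for $u(x)$ to gain regularity are taken from \cite{SD0,SD1,SD2}. The vector field $J$ in Section \ref{sec:limit} is a variable-horizon form of the Irving--Kirkwood--Noll flux; see \cite{LS}. The scheme of the $L^2$ estimate, which combines a cancellation, the operator $K$ and duality with the local problem, appears in \cite{HST}. Two points are new. An exponential cutoff expresses the defect in Green's identity through a \emph{positive} measure, which gives necessity as well as sufficiency. And in our consistency estimates every higher derivative carries a matching power of $\eta$, so interior elliptic estimates suffice.

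Section \ref{sec:prop} collects properties of $\lambda$ and $\eta$, and Section \ref{sec:Green} proves the Green's identities. Section \ref{sec:conv} treats well-posedness and regularity, and Section \ref{sec:limit} the local limit. Section \ref{sec:concl} describes what remains open.

\subsection{Notation and function spaces}

The space $C^k(\overline\Omega)$ consists of restrictions of functions in $C^k(\R^d)$, and Lipschitz functions are Lipschitz on $\R^d$. We write $\p_z=z\cdot\nabla$; integrals and suprema in $z$ are over $0<|z|\le1$. We fix cutoffs $\chi_\eps\in C_c^\infty(\Omega)$ with $0\le\chi_\eps\le1$, $\chi_\eps=1$ on $\Omega\setminus\Omega_\eps$, and $|\nabla^k\chi_\eps|\le C(d)\eps^{-k}$ for $k\le3$. They are obtained by mollifying the indicator of $\{\lambda\ge\eps/2\}$ at scale $\eps/4$. We often use that $|\Omega_r|\to0$ as $r\to0$, and that $|\nabla\lambda|=1$ a.e.\ in $\Omega$.

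\section{Properties of the distance function and the horizon}\label{sec:prop}

\subsection{Integrals over boundary layers}

Let $b$ be bounded and measurable, and let $g\in C^1([0,\infty))$ with $g,g'$ decaying exponentially. By Fubini's theorem,
\begin{equation}\label{eq:cake}
\int_\Omega b\,g(\lambda/\eps)\dd x=-\int_0^\infty g'(s)\int_{\Omega_{\eps s}}b\dd x\dd s .
\end{equation}
Under \eqref{AOm} we have $|\Omega_r|\le Cr$ for all $r>0$. Dominated convergence in \eqref{eq:cake} then gives
\begin{equation}\label{eq:Abel}
\lim_{r\to0}\frac1r\int_{\Omega_r}b\dd x=L\quad\Longrightarrow\quad\lim_{\eps\to0}\frac1\eps\int_\Omega b\,g(\lambda/\eps)\dd x=L\int_0^\infty g\dd s .
\end{equation}

\begin{lemma}\label{lem:layer}
Assume \eqref{AOm}. For every continuous $H$ on $\R^d\times\mathbb S^{d-1}$ and every $|z|\le1$, as $r\to0$,
\[
\text{i)}\quad\frac1r\int_{\Omega_r}H(x,\nabla\lambda)\dd x\to\int H(x,-\nu)\dd\sigma,\qquad\qquad\text{ii)}\quad\frac1r\int_{\Omega_r}|D_z\lambda-\p_z\lambda|\dd x\to0 .
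\]
\end{lemma}

\begin{proof}
Reshetnyak's theorem \cite[Theorem 2.39]{AFP} states the following: if vector measures $\mu_k$ converge weakly-$*$ to $\mu$ and their total masses converge to that of $\mu$, then $\int H(x,\frac{\mathrm d\mu_k}{\mathrm d|\mu_k|})\dd|\mu_k|\to\int H(x,\frac{\mathrm d\mu}{\mathrm d|\mu|})\dd|\mu|$ for bounded continuous $H$. The functions $\min\{\lambda/r,1\}$ converge to $1_\Omega$ in $L^1(\R^d)$. Their gradients are $r^{-1}1_{\Omega_r}\nabla\lambda$, with mass $|\Omega_r|/r\to\operatorname{Per}(\Omega)$, and $D1_\Omega=-\nu\sigma$. This gives i).

For ii), take $n\in C_c^\infty(\R^d;\R^d)$ and put $G=|\nabla\lambda-n|\,1_{\Omega_{2r}}$. For a.e.\ $x\in\Omega_r$ the segment from $x$ to $x+\eta(x)z$ lies in $\Omega_{2r}$, and
\[
|D_z\lambda(x)-\p_z\lambda(x)|\le\int_0^1G(x+t\eta(x)z)\dd t+G(x)+r\|\nabla n\|_{L^\infty}.
\]
The integral is bounded by twice the one-dimensional maximal function of $G$ along lines parallel to $z$. By the Hardy--Littlewood theorem on each line, its $L^2$ norm is at most $C\|G\|$. Hence, by i),
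\[
\limsup_{r\to0}\frac1r\int_{\Omega_r}|D_z\lambda-\p_z\lambda|^2\dd x\le C\int|n+\nu|^2\dd\sigma .
\]
The right-hand side can be made arbitrarily small, and ii) follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Changes of variables}

In this subsection $\eta$ is Lipschitz on $\R^d$ with constant $\kappa<1$. Constants depend on $d$ and $\kappa$, uniformly for $\kappa\le1/3$. For $|z|\le1$, the map $T_zx=x+\eta(x)z$ is the identity plus a contraction, and it fixes $\R^d\setminus\Omega$. So it is a bi-Lipschitz map of $\Omega$ onto itself, with Jacobian $1+\p_z\eta$. Put $h_z=\eta\circ T_z^{-1}$, and let $j_z$ be the Jacobian of $T_z^{-1}$. Then
\begin{equation}\label{eq:hj}
T_z^{-1}x=x-h_z(x)z,\qquad j_z=1-\p_zh_z=\frac1{1+\p_z\eta}\circ T_z^{-1},\qquad|h_z-\eta|\le\kappa|z|h_z .
\end{equation}
For $s,t\in[0,1]$ we also use
\[
\Theta_{s,t}=T_{sz}\circ T_{tz}^{-1}:\ x\mapsto x+(s-t)h_{tz}(x)z .
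\]
Note that $\Theta_{1,0}=T_z$ and $\Theta_{0,1}=T_z^{-1}$. Finally, define
\[
m_z=|\nabla\eta|^2+\frac1{|z|}\Big(\Big|\frac{h_z}\eta-1+\p_z\eta\Big|+|j_z-1+\p_z\eta|\Big).
\]

\begin{lemma}\label{lem:taylor}
\begin{enumerate}
\item[i)] For $l\in\{0,1,2,3\}$, $|a|\le2$ and $G\in H^l_{loc}(\Omega)$,
\[
\Big\|\eta^{a-l}\Big(G\circ\Theta_{s,t}-\sum_{i<l}\frac{((s-t)h_{tz})^i}{i!}\,\p_z^iG\Big)\Big\|\le C|z|^l\|\eta^a\nabla^lG\| .
\]
\item[ii)] We have $m_z\le C\kappa$ and $\|m_z\|\le C\|\nabla\eta\|$.
\item[iii)] If $\kappa\le1/3$ and $\eta\in W^{2,\infty}_{loc}(\Omega)$, then with $U_x=B(x,2\eta(x))\Subset\Omega$,
\[
m_z(x)\le C\big(\|\nabla\eta\|^2_{L^\infty(U_x)}+\eta(x)\|\nabla^2\eta\|_{L^\infty(U_x)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\Theta_{s,t}$ are uniformly bi-Lipschitz, and $\eta\circ\Theta_{s,t}$ is comparable to $\eta$. This gives i) for $l=0$. For $l\ge1$, Taylor's remainder is bounded by $C(\eta|z|)^l$ times an average of $|\nabla^lG|\circ\Theta_{s',t}$ over $s'$ between $t$ and $s$. Minkowski's inequality and the case $l=0$ give i).

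The first bound in ii) follows from \eqref{eq:hj}. For the second, use $|j_z-1|\le C|z|\,|\nabla\eta|\circ T_z^{-1}$, and apply i) with $G=\eta$, $l=1$, $a=0$.

For iii), note that $x-h_zz\in U_x$. Expand $h_z=\eta(x-h_zz)$ and $j_z=(1+\p_z\eta(x-h_zz))^{-1}$ about $x$, using $|h_z-\eta|\le C\eta\|\nabla\eta\|_{L^\infty(U_x)}$.
\end{proof}

\section{The operator and its Green's identities}\label{sec:Green}

\subsection{The flux through a boundary layer}

Let $\phi:\R\to\R$ be continuous and odd, with $\phi(s)>0$ for $s>0$. Write $\hat z=z/|z|$, and define
\[
\cB^\phi(u,v)=\int_\Omega\int\rho\,|z|\,\phi\Big(\frac{D_zu}{|z|}\Big)D_zv\dd z\dd x,\qquad
\Sigma(a,\omega,s)=\int\rho\,|z|\,\phi(a\cdot\hat z)\,\frac{\sinh(s\,\omega\cdot z)}s\dd z .
\]
The choice $\phi(s)=s$ gives $\cB$, and $\phi(s)=|s|^{p-2}s$ gives the forms of $p$-Laplace type. Put $\zeta_\eps=\rme^{-\lambda/\eps}$.

\begin{proposition}\label{prop:flux}
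Assume \eqref{AOm}. For $u\in C^1(\overline\Omega)$ and Lipschitz $v$, as $\eps\to0$,
\[
\cB^\phi(u,v\zeta_\eps)=-\frac1\eps\int_\Omega v\,\Sigma\big(\nabla u,\nabla\lambda,\eta/\eps\big)\,\zeta_\eps\dd x+o(1).
\]
\end{proposition}

\begin{proof}
Let $p_\eps=\eps^{-1}\rme^{-(1-\kappa)\lambda/\eps}$. By \eqref{eq:Abel}, $\int_\Omega p_\eps$ stays bounded. The numbers $\lambda(x)$, $\lambda(x+\eta z)$ and $\lambda(x)+\eta\,\p_z\lambda(x)$ are all at least $(1-\kappa)\lambda(x)$. So $\zeta_\eps(x+\eta z)\le\eps p_\eps(x)$, and the mean value theorem for the exponential gives
\begin{equation}\label{eq:mvt}
|D_z\zeta_\eps|\le|z|\,p_\eps,\qquad\Big|D_z\zeta_\eps-\zeta_\eps\,\frac{\rme^{-\eta\,\p_z\lambda/\eps}-1}\eta\Big|\le p_\eps\,|D_z\lambda-\p_z\lambda| .
\end{equation}
We make three replacements in $\cB^\phi(u,v\zeta_\eps)$.

First, $D_z(v\zeta_\eps)=vD_z\zeta_\eps+\zeta_\eps(x+\eta z)D_zv$. Since $\phi(D_zu/|z|)$ is bounded and $|D_zv|\le C|z|$, the last term contributes $O(\eps)$.

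Second, by uniform continuity, $\phi(D_zu/|z|)-\phi(\nabla u\cdot\hat z)$ tends to $0$ as $\lambda(x)\to0$, uniformly in $z$. By \eqref{eq:mvt} and \eqref{eq:Abel}, replacing $\phi(D_zu/|z|)$ by $\phi(\nabla u\cdot\hat z)$ costs $o(1)$.

Third, replace $D_z\zeta_\eps$ by its approximation in \eqref{eq:mvt}. The cost is at most
\[
C\int\rho\,|z|\int_\Omega p_\eps\,|D_z\lambda-\p_z\lambda|\dd x\dd z .
\]
The inner integral is $O(|z|)$, and it tends to $0$ by Lemma \ref{lem:layer} ii) and \eqref{eq:Abel}. So this cost is also $o(1)$.

We are left with
\[
\int_\Omega v\,\zeta_\eps\int\rho\,|z|\,\phi(\nabla u\cdot\hat z)\,\frac{\rme^{-\eta\,\p_z\lambda/\eps}-1}\eta\dd z\dd x .
\]
Since $\phi(\nabla u\cdot\hat z)$ is odd in $z$, only the odd part $-\eta^{-1}\sinh(\eta\,\p_z\lambda/\eps)$ of the last factor contributes.
\end{proof}

\subsection{The criterion for the classical boundary term}

\begin{proof}[Proof of Theorem \ref{thm:Green}]
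\textit{Step 1: the defect measure.} For $\phi(s)=s$ and $|\omega|=1$, radial symmetry gives $\Sigma(a,\omega,s)=S(s)\,a\cdot\omega$, where
\[
S(s)=\int\rho\,z_d^2\,\frac{\sinh(sz_d)}{sz_d}\dd z .
\]
The function $S$ is increasing on $[0,\infty)$, with $S'(s)\le\rme^s$ and $1+cs^2\le S(s)\le1+s^2\rme^s$, where $c=\frac16\int\rho z_d^4>0$. Define positive measures on $\Omega$ by
\[
\mathrm d\mu_\eps=\eps^{-1}\big(S(\eta/\eps)-1\big)\,\zeta_\eps\dd x .
\]
Proposition \ref{prop:flux}, Lemma \ref{lem:layer} i) and \eqref{eq:Abel} yield
\begin{equation}\label{eq:defect}
\cB(u,v)-\langle\cL u,(1-\zeta_\eps)v\rangle=\int v\,\p_\nu u\dd\sigma-\int_\Omega v\,\nabla u\cdot\nabla\lambda\dd\mu_\eps+o(1).
\end{equation}
The function $Q(r)=r^{-3}\int_{\Omega_r}\eta^2$ is bounded. By the bounds on $S$ and \eqref{eq:cake},
\begin{equation}\label{eq:mass}
\frac c\rme\,Q(\eps)\le\mu_\eps(\Omega)\le\frac1{\eps^3}\int_\Omega\eta^2\rme^{-(1-\kappa)\lambda/\eps}\dd x=(1-\kappa)\int_0^\infty s^3\rme^{-(1-\kappa)s}Q(\eps s)\dd s .
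\end{equation}
So \eqref{eq:crit} holds if and only if $\mu_\eps(\Omega)\to0$. In particular iii) implies i), which implies ii).

\textit{Step 2: limits of $\mu_\eps$.} For $0\le\theta\le\kappa$, let $g_\theta(s)=(S(\theta s)-1)\rme^{-s}$. It is increasing in $\theta$, and $g_\theta,g_\theta'$ decay exponentially. Since $\int_0^\infty\frac{\sinh(as)}{s}\rme^{-s}\dd s=\artanh a$ for $|a|<1$, we have $\int_0^\infty g_\theta=\Lambda_\rho(\theta)-1$. The density of $\mu_\eps$ is $\eps^{-1}g_{\eta/\lambda}(\lambda/\eps)$.

Let $\mu$ be a weak-$*$ limit of $\mu_\eps$ on $\overline\Omega$ along a sequence $\eps\to0$. By Lemma \ref{lem:layer} i) and \eqref{eq:Abel}, $0\le\mu\le(\Lambda_\rho(\kappa)-1)\sigma$. Write $\mu=(\Lambda-1)\sigma$. The same comparison shows that if $\theta_1\le\eta/\lambda\le\theta_2$ in $U\cap\Omega$ for an open ball $U$, then $\Lambda_\rho(\theta_1)\le\Lambda\le\Lambda_\rho(\theta_2)$ $\sigma$-a.e.\ in $U$. Using a countable base of balls, we obtain \eqref{eq:sandwich}.

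For a continuous vector field $n$, the comparison with $g_\kappa$ also gives
\[
\limsup\int_\Omega|\nabla\lambda-n|\dd\mu_\eps+\int|n+\nu|\dd\mu\le C\int|n+\nu|\dd\sigma,
\]
which can be made arbitrarily small. Hence $\int v\,\nabla u\cdot\nabla\lambda\dd\mu_\eps\to-\int v\,\p_\nu u\dd\mu$. Along the sequence, \eqref{eq:defect} therefore converges to $\int\Lambda\,v\,\p_\nu u\dd\sigma$.

\textit{Step 3: conclusion.} Suppose $\int^*_\Omega v\,\cL u$ exists for $u=x_1,\dots,x_d$ and smooth $v$. Then the numbers $\int\Lambda v\nu_i\dd\sigma$ do not depend on the sequence, and neither does $\Lambda$. If instead $\eta/\lambda$ has a limit $\sigma$-a.e., then $\Lambda$ is determined by \eqref{eq:sandwich}. In both cases the whole family $\mu_\eps$ converges, which proves the last part of the theorem. If ii) holds, then $\Lambda=1$. So $\mu_\eps(\Omega)\to0$, which is iii).
\end{proof}

Define the nonlinear operator $\cL^\phi$ by $\langle\cL^\phi u,\varphi\rangle=\cB^\phi(u,\varphi)$. Its local counterpart is $-\operatorname{div}\mathcal A(\nabla u)$, where $\mathcal A(a)=\int\rho\,|z|\,\phi(a\cdot\hat z)\,z\dd z$.

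\begin{theorem}\label{thm:nonlinear}
Assume \eqref{AOm}. The identity
\[
\cB^\phi(u,v)=\int_\Omega^*v\,\cL^\phi u+\int v\,\mathcal A(\nabla u)\cdot\nu\dd\sigma
\]
holds for all $u\in C^1(\overline\Omega)$ and all Lipschitz $v$ if and only if \eqref{eq:crit} holds.
\end{theorem}

\begin{proof}
The identity says that $\cB^\phi(u,v\zeta_\eps)\to\int v\,\mathcal A(\nabla u)\cdot\nu\dd\sigma$. For bounded $a$ and $|\omega|=1$ we have $|\Sigma(a,\omega,s)-\mathcal A(a)\cdot\omega|\le Cs^2\rme^s$. So sufficiency follows from Proposition \ref{prop:flux}, Lemma \ref{lem:layer} i), \eqref{eq:Abel} and the last equality in \eqref{eq:mass}.

For necessity, let $w$ be a smooth vector field and take $u=\omega\cdot x$, $v=\omega\cdot w$ with $|\omega|=1$. The numbers $\cB^\phi(u,v\zeta_\eps)$ are bounded uniformly in $\omega$ and small $\eps$, so we may average the limit over $\omega$. The average of $\phi(\omega\cdot\hat z)\,\omega$ is $c_\phi\hat z$ with $c_\phi>0$. We obtain $\sum_i\cB(x_i,w_i\zeta_\eps)\to\int w\cdot\nu\dd\sigma$, which is statement ii) of Theorem \ref{thm:Green}.
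\end{proof}

\subsection{The pointwise form of the operator}

\begin{lemma}\label{lem:point}
Let $\eta$ be Lipschitz with constant $\kappa<1$. For $u\in H^2_{loc}(\Omega)$ we have $\cL u=F\cdot\nabla u-R[u]\in L^2_{loc}(\Omega)$, where
\begin{align*}
F&=\int\rho\,\Big(\frac{j_z}{h_z}-\frac1\eta\Big)z\dd z,\qquad\qquad\eta|F|\le C\int\rho\,|z|^2m_z\dd z\le C\kappa,\\
R[u]&=\int\rho\int_0^1(1-t)\big[(\p_z^2u)\circ\Theta_{t,0}+j_z\,(\p_z^2u)\circ\Theta_{1-t,1}\big]\dd t\dd z .
\end{align*}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$ and fixed $z$, a change of variables gives
\[
\int_\Omega D_zu\,D_z\varphi\dd x=\int_\Omega\varphi\,\Big(\frac{u-u\circ T_z}{\eta^2}+j_z\,\frac{u-u\circ T_z^{-1}}{h_z^2}\Big)\dd x .
\]
Insert Taylor's formula with second-order integral remainder in both differences, and integrate against $\rho$. The definition of $m_z$ gives $|j_z-h_z/\eta|\le|z|m_z$. This proves the bound on $F$, and shows that all the integrals converge absolutely.
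\end{proof}

\subsection{Green's identity on arbitrary open sets}

\begin{proof}[Proof of Theorem \ref{thm:open}]
i) Let $\bar\chi=1-\chi_\eps$ and $r=\eps/(1-\kappa)$. Then $\cB(u,v)-\int_\Omega v\chi_\eps\,\cL u=\cB(u,v\bar\chi)$. Both $D_z(v\bar\chi)$ and $\p_z(v\bar\chi)$ vanish a.e.\ in $\Omega\setminus\Omega_r$. In $\Omega_r$ we have $\eta\le C\eps$, and
\[
D_zu=\p_zu+O(\eta|z|^2),\qquad D_z(v\bar\chi)=vD_z\bar\chi+O(|z|),\qquad D_z\bar\chi=\p_z\bar\chi+\tfrac\eta2\,\p_z^2\bar\chi+O(\eta^2\eps^{-3}|z|^3).
\]
Since also $|D_z\bar\chi|\le C|z|/\eps$, we get
\[
D_zu\,D_z(v\bar\chi)=\p_zu\,\p_z(v\bar\chi)+\tfrac12v\eta\,\p_zu\,\p_z^2\bar\chi+O\big(|z|^2(1+\eta^2\eps^{-3})\big)\quad\text{a.e.\ in }\Omega_r .
\]
The middle term is odd in $z$. Hence
\[
\cB(u,v\bar\chi)=\cB_0(u,v\bar\chi)+O\Big(|\Omega_r|+r^{-3}\int_{\Omega_r}\eta^2\dd x\Big).
\]
Moreover $\cB_0(u,v\bar\chi)=\cB_0(u,v)+\int_\Omega v\chi_\eps\Delta u$. Let $r\to0$ along a sequence on which the error term vanishes.

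ii) The function $R[u]$ is bounded, so it suffices to show that $F\in L^1(\Omega)$. Let $w\in C_c^\infty(\Omega;\R^d)$ and $G=z\cdot w$. Since $T_{tz}$ moves points parallel to $z$, we have $\p_z(G\circ T_{tz})=(1+t\,\p_z\eta)\,(\p_zG)\circ T_{tz}$. Therefore
\[
\int_\Omega F\cdot w\dd x=\sum_i\cB(x_i,w_i)=\int\rho\int_0^1\int_\Omega\frac{\p_z(G\circ T_{tz})}{1+t\,\p_z\eta}\dd x\dd t\dd z .
\]
The function $G\circ T_{tz}$ is Lipschitz with compact support in $\Omega$. The function $(1+t\,\p_z\eta)^{-1}$ is a Lipschitz function of a $BV$ function, and its variation in $\Omega$ is at most $(1-\kappa)^{-2}|z|\,|D^2\eta|(\Omega)$. Integration by parts bounds the inner integral by $C|z|^3\|w\|_{L^\infty}|D^2\eta|(\Omega)$. As $F$ is locally bounded, it follows that $\|F\|_{L^1(\Omega)}\le C|D^2\eta|(\Omega)$.

iii) The Lipschitz constant of $\eta$ is at most $2\sqrt\delta<1$, and $r^{-3}\int_{\Omega_r}\eta^2\le r|\Omega|$. The function
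\[
\eta(x)-|x|^2=\min\Big\{\delta-|x|^2,\ \inf_{y\notin\Omega}\big(|y|^2-2x\cdot y\big)\Big\}
\]
is concave on $\R^d$. So its Hessian is a Radon measure on $\R^d$, and $\nabla\eta\in BV(\Omega)$.
\end{proof}

\begin{remark}
The same concavity argument gives $\nabla\lambda^2\in BV(\Omega)$. So ii) also applies, for small $\delta$, to the smooth interpolation between $\lambda^2$ and $\delta$ used in \cite{SD0}. The proof of i) shows further that under \eqref{eq:crit}, for $u\in C^2(\overline\Omega)$, the cutoffs $\chi_\eps$ may replace $1-\zeta_\eps$ in \eqref{eq:GreenA}. Note that \eqref{eq:crit} holds on every bounded open set if $\eta\le C\lambda^{3/2}$.
\end{remark}

\section{Boundary-localized convolutions, well-posedness and regularity}\label{sec:conv}

From now on we assume \eqref{AL}. Lemma \ref{lem:taylor} i) gives
\begin{equation}\label{eq:Dz}
\|D_zw\|\le C|z|\,\|\nabla w\|,\qquad\|D_zw\|\le C\|w/\eta\| .
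\end{equation}
In particular $[w]\le C\|\nabla w\|$ and $H^1_0(\Omega)\subset\W_0$. Since $|w\nabla\chi_\eps|\le C|w/\eta|\,1_{\Omega_\eps}$, we also have
\begin{equation}\label{eq:cut}
w\in H^1(\Omega),\ \ w/\eta\in L^2(\Omega)\quad\Longrightarrow\quad\chi_\eps w\to w\text{ in }H^1(\Omega).
\end{equation}
Testing the Poincar\'e inequality in an inscribed ball shows that $\lambda\le C\ell$.

\begin{lemma}\label{lem:K}
For $w\in\W$,
\begin{equation}\label{eq:K}
\|\nabla Kw\|+\|(w-Kw)/\eta\|+\sup_z\|D_zw\|\le C[w].
\end{equation}
Moreover $K\W_0\subset H^1_0(\Omega)$, $\W_0\cap H^1(\Omega)=H^1_0(\Omega)$, and $\|w\|\le C\ell[w]$ for $w\in\W_0$.
\end{lemma}

\begin{proof}
Write $Kw(x)=\int\psi_x(y)w(y)\dd y$, where $\psi_x(y)=\eta(x)^{-d}\psi((y-x)/\eta(x))$. Differentiating, and using that $\nabla\psi$ and $\operatorname{div}(z\psi)$ have integral zero, we find
\[
\nabla Kw=-\int\big(\nabla\psi+\operatorname{div}(z\psi)\,\nabla\eta\big)D_zw\dd z,\qquad\frac{Kw-w}\eta=\int\psi\,D_zw\dd z .
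\]
Since $\rho\ge\rho_0$ on the support of $\psi$, the first two terms in \eqref{eq:K} are bounded by $C[w]$. For the third, apply \eqref{eq:Dz} to $Kw$ and to $w-Kw$.

The operator $K$ preserves compact support in $\Omega$, so $K\W_0\subset H^1_0(\Omega)$ by density. The remaining claims follow by writing $w=Kw+(w-Kw)$ and using \eqref{eq:K}, \eqref{eq:cut} and $\eta\le C\ell$.
\end{proof}

By Lemma \ref{lem:K} and the Lax--Milgram theorem, \eqref{eq:Pmoll} and \eqref{eq:P} have unique solutions.

\begin{lemma}\label{lem:reg}
Let $\rho\in C^1(\R^d)$ and $w\in\W$. Then $w\in H^1_{loc}(\Omega)$ if and only if $\cL w\in H^1_{loc}(\Omega)$. In that case
\begin{equation}\label{eq:gradL}
\begin{aligned}
\nabla\cL w=\Phi\nabla w&+\frac1{\eta^3}\int\big[\nabla\rho+(z\cdot\nabla\rho+(d+2)\rho)\nabla\eta\big](w\circ T_z-w)\dd z\\
&-\int\nabla\rho\,\frac{j_z}{h_z^3}\,(w\circ T_z^{-1}-w)\dd z,
\end{aligned}
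\end{equation}
where $\Phi=\int\rho\,(\eta^{-2}+j_zh_z^{-2})\dd z$, and
\begin{equation}\label{eq:reg}
\|\nabla w\|\le C\big([w]+\|\eta^2\nabla\cL w\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(x,y)=\gamma(x,y)+\gamma(y,x)$. In integrals of $\gamma(x,y)$ we substitute $y=T_zx$, with $\mathrm dy=\eta^d\dd z$. In integrals of $\gamma(y,x)$ we substitute $y=T_z^{-1}x$, that is $z=(x-y)/\eta(y)$, with $\mathrm dy=h_z^dj_z\dd z$. This shows that $\Phi=\int\Gamma(\cdot,y)\dd y$ a.e., so
\[
\cL w=\Phi w-\int_\Omega\Gamma(\cdot,y)w(y)\dd y .
\]
Both $\Phi$ and the last integral are locally Lipschitz, and $\Phi\ge c\eta^{-2}$. This proves the equivalence. Differentiation gives $\nabla\cL w=\Phi\nabla w+\int\nabla_x\Gamma(x,y)(w(x)-w(y))\dd y$, and the same substitutions turn this into \eqref{eq:gradL}.

Since $(w-w\circ T_z^{-1})/h_z=(D_zw)\circ T_z^{-1}$, we obtain $\|\eta^2(\nabla\cL w-\Phi\nabla w)\|\le C\sup_z\|D_zw\|$. Now \eqref{eq:reg} follows from \eqref{eq:K}.
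\end{proof}

\section{Convergence to the classical problem}\label{sec:limit}

\subsection{The operator and the form for small horizons}

For $u\in H^1(\Omega)\cap H^2_{loc}(\Omega)$, put $N(u)=\sup_z\|m_z\nabla u\|$ and
\[
E_1(u)=N(u)+\|\eta\nabla^2u\|,\qquad E_2(u)=N(u)+\kappa\|\eta\nabla^2u\|+\|\eta^2\nabla^3u\|,
\]
with $E_2(u)=\infty$ if $u\notin H^3_{loc}(\Omega)$.

\begin{lemma}\label{lem:cons}
Let $E_1(u)<\infty$. For $i=1,2$,
\begin{equation}\label{eq:cons}
|\cB(u,w)-\cB_0(u,w)|\le CE_i(u)\,[w]\qquad\forall w\in H^1(\Omega).
\end{equation}
If $\rho\in C^1(\R^d)$, then also $\|\eta^2\nabla\cL u\|\le CE_i(u)$.
\end{lemma}

\begin{proof}
All Taylor remainders below are estimated by Lemma \ref{lem:taylor} i).

\textit{Step 1: the flux.} Write $D_zu=\int_0^1(\p_zu)\circ T_{sz}\dd s$, do the same for $D_zw$, and change variables. This gives $\cB(u,w)=\int_\Omega J\cdot\nabla w\dd x$, where
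\[
J=\int\rho\,z\int_0^1\!\!\int_0^1j_{tz}\,(\p_zu)\circ\Theta_{s,t}\dd s\dd t\dd z .
\]
We claim that $\|J-\nabla u\|\le CE_i(u)$. Expand $(\p_zu)\circ\Theta_{s,t}$ about $x$.

In the leading term, insert $j_{tz}=1-t\,\p_z\eta+O(m_{tz})$. The constant $1$ gives $\nabla u$, the second summand gives an odd integrand, and the rest has norm at most $CN(u)$. If we stop here, the remainder has norm at most $C\|\eta\nabla^2u\|$, which proves the claim for $i=1$.

For $i=2$, keep the next term $(s-t)j_{tz}h_{tz}\,\p_z^2u$. Since $j_{tz}h_{tz}=\eta(1+O(\kappa))$ and $\iint(s-t)\dd s\dd t=0$, it contributes at most $C\kappa\|\eta\nabla^2u\|$. The remainder now has norm at most $C\|\eta^2\nabla^3u\|$.

\textit{Step 2: the operator.} We claim that $\|\eta(\cL u+\Delta u)\|\le CE_i(u)$. By Lemma \ref{lem:point}, $\|\eta F\cdot\nabla u\|\le CN(u)$ and $\|\eta R[u]\|\le C\|\eta\nabla^2u\|$, which settles $i=1$. Since $\int\rho\,\p_z^2u\dd z=\Delta u$ and $|j_z-1|\le C\kappa$, we also have
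\[
\|\eta(R[u]-\Delta u)\|\le C\big(\kappa\|\eta\nabla^2u\|+\|\eta^2\nabla^3u\|\big),
\]
which settles $i=2$.

\textit{Step 3: proof of \eqref{eq:cons}.} Let $w_1=w-Kw$. By \eqref{eq:K} and \eqref{eq:cut}, $\chi_\eps w_1\to w_1$ in $H^1(\Omega)$ and $\chi_\eps w_1/\eta\to w_1/\eta$ in $L^2(\Omega)$. So we may test $\cL u+\Delta u$ against $w_1$, and
\[
\cB(u,w)-\cB_0(u,w)=\int_\Omega(J-\nabla u)\cdot\nabla Kw\dd x+\int_\Omega\eta(\cL u+\Delta u)\,\frac{w_1}\eta\dd x .
\]
Steps 1 and 2 and \eqref{eq:K} give \eqref{eq:cons}.

\textit{Step 4: the gradient of $\cL u$.} In \eqref{eq:gradL}, insert
\[
u\circ T_z-u=\eta\,\p_zu+\tfrac12\eta^2\p_z^2u+\cdots,\qquad u\circ T_z^{-1}-u=-h_z\,\p_zu+\tfrac12h_z^2\,\p_z^2u+\cdots .
\]
After an odd integrand is dropped, the terms containing $\nabla u$ add up to
\[
\int(\rho\,\nabla u+\p_zu\,\nabla\rho)\,(\eta^{-2}+j_zh_z^{-2})\dd z .
\]
The first factor is even in $z$ and has integral zero, while $\eta^2j_zh_z^{-2}=1+\p_z\eta+O(m_z)$. So these terms contribute at most $CN(u)$ to $\|\eta^2\nabla\cL u\|$. If we stop here, the remainders contribute at most $C\|\eta\nabla^2u\|$.

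The terms containing $\nabla^2u$ are $O(\kappa|\nabla^2u|/\eta)$, because $\p_z^2u\,\nabla\rho$ is odd and $\eta j_z/h_z=1+O(\kappa)$. The next remainders contribute at most $C\|\eta^2\nabla^3u\|$.
\end{proof}

When both arguments have second derivatives, there is a further cancellation that needs no second derivative of $\eta$.

\begin{lemma}\label{lem:two}
If $E_1(u)$ and $E_1(v)$ are finite, then
\[
|\cB(u,v)-\cB_0(u,v)|\le C\|\eta\nabla^2u\|\,\|\eta\nabla^2v\|+C\sup_z\int_\Omega|h_z-h_{-z}|\big(|\nabla u||\nabla^2v|+|\nabla^2u||\nabla v|\big)\dd x .
\]
Moreover $|h_z-h_{-z}|\le3\kappa\eta$.
\end{lemma}

\begin{proof}
Let $U_t=(\p_zu)\circ T_{tz}$ and $V_t=(\p_zv)\circ T_{tz}$. Their means over $t\in[0,1]$ are $D_zu$ and $D_zv$, so
\[
D_zu\,D_zv=\int_0^1U_tV_t\dd t-\int_0^1(U_t-D_zu)(V_t-D_zv)\dd t .
\]
By Lemma \ref{lem:taylor} i), $\|U_t-D_zu\|\le C|z|^2\|\eta\nabla^2u\|$, and likewise for $v$. So the last integral produces the first term of the bound.

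Put $G_z=\p_zu\,\p_zv$. By \eqref{eq:hj},
\[
\int_\Omega U_tV_t\dd x=\int_\Omega G_z\,(1-t\,\p_zh_{tz})\dd x=\int_\Omega G_z\dd x+t\int_\Omega h_{tz}\,\p_zG_z\dd x .
\]
There is no boundary term, because $h_{tz}G_z\in W^{1,1}(\Omega)$ and $\int|h_{tz}G_z\nabla\chi_\eps|\le C\int_{\Omega_\eps}|G_z|\to0$. Integrate against $\rho$. The first term gives $\cB_0(u,v)$. In the second, $\p_zG_z$ is odd in $z$, so $h_{tz}$ may be replaced by $\frac12(h_{tz}-h_{-tz})$. The last claim follows from \eqref{eq:hj}.
\end{proof}

The only elliptic regularity needed for Theorems \ref{thm:strong} and \ref{thm:rate} is interior regularity. If $u\in H^1(\Omega)$ and $-\Delta u=f$, then
\begin{equation}\label{eq:Cacc}
\|\lambda\nabla^2u\|\le C\big(\|\nabla u\|+\|\lambda f\|\big),\qquad\|\lambda^2\nabla^3u\|\le C\big(\|\nabla u\|+\|\lambda f\|+\|\lambda^2\nabla f\|\big),
\end{equation}
with $C=C(d)$. This follows by summing the rescaled interior $H^2$ and $H^3$ estimates \cite[Theorems 8.8 and 8.10]{GT}, applied to $u$ minus its local mean, over a Whitney covering of $\Omega$.

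\subsection{Strong convergence for rough data}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $e=\tilde u_\eta-u\in\W_0$. Since $\langle f,Kw\rangle=\cB_0(u,Kw)$, \eqref{eq:K} gives $[e]\le C\|\nabla u\|$. Also $\cL\tilde u_\eta=\tilde f$, where
\[
\tilde f(y)=\int_\Omega\nabla u(x)\cdot\nabla_x\psi_x(y)\dd x
\]
is smooth in $\Omega$. We have $\eta(y)^2|\nabla_y\nabla_x\psi_x(y)|\le C\eta(x)^{-d}1_{\{|x-y|\le\eta(x)\}}$. The right-hand side has bounded integrals in each variable, since $\eta(x)$ and $\eta(y)$ are comparable on its support. Schur's test gives $\|\eta^2\nabla\tilde f\|\le C\|\nabla u\|$. By \eqref{eq:reg}, $\|\nabla\tilde u_\eta\|\le C\|\nabla u\|$, and $e\in H^1_0(\Omega)$ by Lemma \ref{lem:K}.

The linear maps $u\mapsto\tilde u_\eta$ are thus uniformly bounded on $H^1(\Omega)$, and it suffices to prove convergence on a dense set. Every $u\in H^1(\Omega)$ is the sum of a harmonic function and an element of $H^1_0(\Omega)$. So we may assume that $f\in C_c^\infty(\Omega)$. Then $\tilde f(y)=\int\psi_x(y)f(x)\dd x$, and Schur's test gives $\|\eta^2\nabla\tilde f\|\le C\|\eta f\|\le CE_1(u)$. For $w\in C_c^\infty(\Omega)$,
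\[
\cB(e,w)=\cB_0(u,w)-\cB(u,w)+\int_\Omega f\,(Kw-w)\dd x,
\]
so $[e]\le CE_1(u)$ by \eqref{eq:cons} and \eqref{eq:K}. Since $\cL e=\tilde f-\cL u$, \eqref{eq:reg} and Lemma \ref{lem:cons} give $\|\nabla e\|\le CE_1(u)$.

It remains to show that $E_1(u)\to0$ along $\eta_k$. The $\eta_k$ are uniformly Lipschitz and tend to $0$ in $H^1_0(\Omega)$, hence uniformly. Since $\eta_k\le\lambda$, \eqref{eq:Cacc} and dominated convergence give $\|\eta_k\nabla^2u\|\to0$. By Lemma \ref{lem:taylor} ii), for every $M>0$,
\[
N(u)\le CM\|\nabla\eta_k\|+C\|1_{\{|\nabla u|>M\}}\nabla u\| .
\]
Let $k\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Rates of convergence}

\begin{proposition}\label{prop:err}
Let $u\in H^1(\Omega)$ with $f=-\Delta u\in L^2(\Omega)$, and let $e=u_\eta-u$. Let $v\in H^1_0(\Omega)$ solve $-\Delta v=e$. Then $[e]\le CE_i(u)$ for $i=1,2$, and
\begin{equation}\label{eq:dual}
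\|e\|^2\le CE_1(u)E_1(v)+|\cB(u,v)-\cB_0(u,v)| .
\end{equation}
If $\rho\in C^1(\R^d)$, then also $\|\nabla e\|\le CE_2(u)$.
\end{proposition}

\begin{proof}
By \eqref{eq:Cacc}, $E_1(u)$ and $E_1(v)$ are finite. For $w\in H^1_0(\Omega)$ we have
\begin{equation}\label{eq:err}
\cB(e,w)=\cB_0(u,w)-\cB(u,w).
\end{equation}
So $[e]\le CE_i(u)$ by \eqref{eq:cons} and density. Applying \eqref{eq:cons} to $v$ gives $|\int ew-\cB(v,w)|\le CE_1(v)[w]$ for $w\in H^1_0(\Omega)$, and by density for $w=e$. Together with \eqref{eq:err} for $w=v$, this proves \eqref{eq:dual}.

Finally $\cL e=f-\cL u$ and $\|\eta^2\nabla f\|\le CE_2(u)$. The last claim follows from \eqref{eq:reg} and Lemma \ref{lem:cons}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
i) Let $X(u)=\|\nabla u\|+\|\lambda\Delta u\|$. Since $m_z\le C\kappa$ and $\eta\le\kappa\lambda$, \eqref{eq:Cacc} gives $E_1(u)\le C\kappa X(u)$, and likewise for $v$. Lemma \ref{lem:two} and \eqref{eq:Cacc} give
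\[
|\cB(u,v)-\cB_0(u,v)|\le C\kappa^2X(u)X(v).
\]
As $X(v)\le C\ell\|e\|$, the first claim follows from \eqref{eq:dual}. If $u\in H^1_0(\Omega)$, then $X(u)\le C\ell\|f\|$.

ii) On $U_x$ we have $\lambda\ge\lambda(x)/3$, so $m_z\le C(1+A)\kappa^2$ by Lemma \ref{lem:taylor} iii). Hence
\[
E_2(u)\le C(1+A)\kappa^2\big(\|\nabla u\|+\|\lambda\nabla^2u\|+\|\lambda^2\nabla^3u\|\big).
\]
Apply \eqref{eq:Cacc} and Proposition \ref{prop:err}.

iii) Let $u\in C_c^\infty(\Omega)$ and $\eta=\delta q$. By \eqref{eq:P} and \eqref{eq:err},
\[
\int_\Omega fe\dd x=[e]^2+\cB(u,e)\ge\cB_0(u,u)-\cB(u,u).
\]
Expand $(D_zu)^2$ in powers of $\delta$. The term of order $\delta$ is odd in $z$, so $\cB_0(u,u)-\cB(u,u)=\delta^2I(u)+O(\delta^3)$. After an integration by parts,
\begin{align*}
I(u)&=-\int\rho\int_\Omega q^2\Big(\tfrac14(\p_z^2u)^2+\tfrac13\p_zu\,\p_z^3u\Big)\dd x\dd z\\
&=\int\rho\int_\Omega\Big(\tfrac1{12}q^2(\p_z^2u)^2+\tfrac13\p_z(q^2)\,\p_zu\,\p_z^2u\Big)\dd x\dd z .
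\end{align*}
Take $u=\varphi(x)\cos(kx_1)$ with $0\ne\varphi\in C_c^\infty(\Omega)$. For large $k$, the first summand contributes at least $ck^4$ and the second $O(k^3)$. Fix $k$ with $I(u)>0$. Then $\|f\|\,\|e\|\ge\delta^2I(u)+O(\delta^3)$.
\end{proof}

\begin{remark}
Lemmas \ref{lem:cons} and \ref{lem:two} involve no boundary condition. So the estimates for $\|u_\eta-u\|$, $[u_\eta-u]$ and $\|\nabla(u_\eta-u)\|$ in terms of $\|\nabla u\|$ and $f$ also hold for the Neumann problem on a connected Lipschitz domain. In the definition of $u_\eta$ and in the proofs, replace $H^1_0(\Omega)$ by the space $V$ of $H^1$ functions with mean zero, $\W_0$ by the closure of $V$ in $\W$, and $\ell$ by the Poincar\'e constant of $V$. The right-hand side of \eqref{eq:P} becomes $\cB_0(u,w)$, which is bounded by a multiple of $[w]$ by \eqref{eq:cons}. The function $v\in V$ solves the Neumann problem with data $e$.
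\end{remark}

\subsection{The horizon of Scott and Du}

\begin{proof}[Proof of Theorem \ref{thm:SD}]
Put $\eps=\sqrt\delta$ and $\eta=\eta_\delta$. For small $\delta$, \eqref{AL} holds with $\kappa=\kappa_1\eps$. Constants may now depend on $\Omega$, $\kappa_0$ and $\kappa_1$.

\textit{Upper bounds.} The horizon is constant outside a layer of width $C\eps$. By \eqref{eq:SD} and Lemmas \ref{lem:taylor} iii) and \ref{lem:two},
\[
m_z\le C\eps^2\,1_{\Omega_{C\eps}},\qquad|h_z-h_{-z}|\le C\eps^3\,1_{\Omega_{C\eps}} .
\]
On a $C^2$ domain we have $\|G\|_{L^2(\Omega_r)}\le Cr^{1/2}\|G\|_{H^1}$. Hence
\[
E_1(u)\le C\eps^2\|u\|_{H^2},\qquad E_2(u)\le C\eps^{5/2}\|u\|_{H^3},\qquad|\cB(u,v)-\cB_0(u,v)|\le C\eps^{7/2}\|u\|_{H^2}\|v\|_{H^2}.
\]
The dual solution satisfies $\|v\|_{H^2}\le C\|e\|$ by \cite[Theorem 8.12]{GT}. Proposition \ref{prop:err} gives both upper bounds.

\textit{Lower bounds.} Let $u=x_1$. The set $\{\xi\in\p\Omega:\nu_1(\xi)<-1/2\}$ is nonempty and relatively open. Choose in it $\eps$-separated points $\xi_i$, whose number is comparable to $\eps^{1-d}$. Let $a=\sqrt{\kappa_0}/4$, fix $0\ne\varphi\in C_c^\infty(B(0,a/2))$ with $\varphi\ge0$, and set
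\[
w=\sum_iw_i,\qquad w_i(x)=\varphi\Big(\frac{x-\xi_i}\eps+a\,\nu(\xi_i)\Big).
\]
For small $\eps$ the supports of the $w_i$ are disjoint and lie in $\Omega$. On the support of $w_i$ we have $\eta=\lambda^2$ and $\lambda=L_i+O(\eps^2)$, where $L_i(x)=(\xi_i-x)\cdot\nu(\xi_i)$ is comparable to $\eps$.

Expand $D_zw$ to third order. The remainder is $O(\eta^3\eps^{-4}|z|^4)=O(\eps^2|z|^4)$, and it vanishes outside $\Omega_{C\eps}$. The term $\p_zw$ integrates to zero in $x$, and the term with $\p_z^2w$ gives an odd integrand. Since $\int\rho\,z_1\p_z^3w\dd z=(\int\rho z_1^4\dd z)\,\p_1\Delta w$, we get, with $c_1=\frac16\int\rho z_1^4>0$,
\[
\cB(x_1,w)=c_1\int_\Omega\eta^2\,\p_1\Delta w\dd x+O(\eps^3).
\]
On the support of $w_i$ we have $\eta^2=L_i^4+O(\eps^5)$. Integration by parts gives
\[
\int_\Omega\eta^2\,\p_1\Delta w_i\dd x=24\,\nu_1(\xi_i)\int_\Omega L_iw_i\dd x+O(\eps^{d+2})\le-c\,\eps^{d+1}.
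\]
Summing over $i$ and using \eqref{eq:err}, we find $\cB(e,w)=-\cB(x_1,w)\ge c\eps^2$.

On the other hand, $\|\nabla w\|\le C\eps^{-1/2}$ and $\|\nabla^2w\|\le C\eps^{-3/2}$. On the support of $w$ we have $|F|\le C\kappa/\eta\le C/\eps$, so Lemma \ref{lem:point} gives $\|\cL w\|\le C\eps^{-3/2}$. Therefore
\[
c\eps^2\le\cB(e,w)\le C\eps^{-1/2}\|\nabla e\|,\qquad c\eps^2\le\cB(e,w)=\int_\Omega e\,\cL w\dd x\le C\eps^{-3/2}\|e\| .
\]
These are the stated lower bounds.
\end{proof}

\section{Conclusion}\label{sec:concl}

On Lipschitz domains, the single condition \eqref{eq:crit} decides whether the nonlocal Green's identity has the classical boundary term. The Dirichlet problem converges at the optimal rate on every bounded open set.

Some hypothesis such as \eqref{AOm} is needed for the necessity of \eqref{eq:crit}. Take $\Omega=(-1,0)\cup(0,1)$, with $\eta=\lambda/2$ near $0$ and $\eta=\lambda^2$ near $\pm1$. Applying Theorem \ref{thm:Green} on each component, we see that the two terms $\pm\Lambda_\rho(1/2)\,u'(0)v(0)$ cancel. So \eqref{eq:GreenA} holds although \eqref{eq:crit} fails. We do not know a necessary and sufficient condition valid on all open sets.

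There are two further limitations. Our Green's identities use Lipschitz test functions, whereas \cite{SD2} allows the whole energy space for its class of horizons. Our $H^1$ estimates assume a $C^1$ kernel, as in \cite{SD0}, although the $L^2$ and energy estimates allow singular kernels. We have not proved $H^1$ convergence for such kernels.

\end{document}
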